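# iHopf algebras and relative braid group symmetries for arbitrary Satake diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Lu, Pan, Ruan and Wang realized quasi-split universal iquantum groups as iHopf algebras of Borel subalgebras, and matched their relative braid group symmetries with Lusztig's. We extend both results to all Satake diagrams of symmetrizable Kac–Moody type. Every universal iquantum group is obtained from the iHopf algebra of a quantum parabolic subgroup by localizing and adjoining a torus. We also construct the relative braid group action in this generality, without case analysis, as conjectured by Wang and Zhang.

## 1. Introduction

Let $(I,X,\tau)$ be a Satake diagram of symmetrizable Kac–Moody type, with set of black nodes $X$. It is *quasi-split* if $X=\emptyset$. Let $U$ be the Drinfeld double quantum group and $U^\imath\subset U$ the universal iquantum group.

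For a Hopf algebra $H$ with a symmetric Hopf pairing, the *iHopf algebra* $H^\imath$ of [C1] is the space $H$ with the associative product
$$a*b=\langle a_1,b_2\rangle\,a_2b_1 .$$
We use Sweedler notation without summation signs.

### Previously known results

* **Realization.** If $X=\emptyset$, then $U^\imath$ is the iHopf algebra of the Borel subalgebra [C1, Theorem B]. The super analogue [CRZ] is also quasi-split. For general $X$, Kolb and Yakimov [KY1, KY2] showed that the *Letzter map* $\psi$ is a linear isomorphism from the iquantum group onto a subalgebra $\mathcal A\supset U^-$. They computed the transported left and right multiplication by generators. Extending the iHopf theory beyond quasi-split type is posed as a problem in [C2, §1].
* **Existence of braid symmetries.** Wang and Zhang [WZ] constructed the relative braid group action in finite type, using computations for each rank two diagram. They conjectured the Kac–Moody case [WZ, Conjecture 5.13]; see [Z, §1.3]. Zhang [Z] proved it for white nodes that are not adjacent to a black node.
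* **Comparison with Lusztig's symmetries.** For $X=\emptyset$, the two symmetries were matched on generators in [C1, Theorem C]. They were matched on the whole subalgebra $U^-\cap T_{r_i}^{-1}U^-$ in [C2, Theorem A].

### New results

Both theorems hold for every Satake diagram. The notation is defined in §§2–4.

**Theorem 1.** *Let $H$ be the quantized coordinate algebra of the parabolic subgroup attached to $X$, with the pairing pulled back from the $\tau$-twisted pairing on the Borel subalgebra.*

1. *There is an embedding of right $U$-comodule algebras $\xi:H^\imath\to U^\imath$. It has the form $\xi(a)=\chi(a_2)\,a_3^+a_1^-$ for a character $\chi$ of $H^\imath$.*
2. *There is an Ore set $\Sigma\subset H^\imath$ of extremal matrix coefficients such that $\xi$ extends to an isomorphism*
$$H^\imath[\Sigma^{-1}]\rtimes Q_X\;\cong\;U^\imath .$$
*Here the root lattice $Q_X$ of $X$ acts by rescaling matrix coefficients, and $\beta\in Q_X$ maps to $K_\beta$.*

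If $X=\emptyset$, then $H$ is the Borel subalgebra, $\Sigma$ consists of units and $Q_X=0$. This is the isomorphism of [C1, Theorem B]. For $X=I$, the localization reflects the familiar relation between a quantum group and its locally finite part [JL].

Put $\iota=\psi^{-1}:\mathcal A\to U^\imath$. Let $W^\circ=\langle r_i\rangle$ be the relative Weyl group.

**Theorem 2.**

1. *Let $i\notin X$ be such that $J=X\cup\{i,\tau i\}$ is of finite type. There is a unique automorphism $\mathbf T_i$ of $U^\imath$ with*
$$\mathbf T_i^{-1}(b)\,\Upsilon_J=\Upsilon_J\,T_{r_i}^{-1}(b)\qquad(b\in U^\imath).$$
2. *The $\mathbf T_i$ satisfy the braid relations of $W^\circ$, so $\mathbf T_w$ is defined for $w\in W^\circ$.*
3. *For every $w\in W^\circ$ and $x\in U^-\cap T_w^{-1}(U^-)$, we have $\mathbf T_w(\iota x)=\iota(T_wx)$.*

Parts 1 and 2 remove Zhang's hypothesis. A small case covered by neither [WZ] nor [Z] is $A_3^{(1)}$ with alternate nodes black and $\tau=\mathrm{id}$. For $X\ne\emptyset$, part 3 is, to my knowledge, new even in finite type. It includes the identity $\mathbf T_w(B_i)=B_j$ when $w\alpha_i=\alpha_j$, proved in finite type in [WZ, Theorem 7.13].

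We work over a field and do not treat integral forms.

## 2. Preliminaries

### 2.1. The double

We use the conventions of [C1, §3.1] over the algebraic closure $\Bbbk$ of $\mathbb Q(v)$. Let $Q=\bigoplus\mathbb Z\alpha_i$ have positive cone $Q^+$ and form $(\alpha_i,\alpha_j)=d_ic_{ij}$. Put $v_i=v^{d_i}$.

The algebra $U=U^+\otimes\Bbbk\Gamma\otimes U^-$ is generated by $E_i,F_i$ and the group $\Gamma=\{K_\mu K'_\nu\}\cong Q^2$. Put $|K_\mu K'_\nu|=\mu-\nu$. Besides the quantum Serre relations, we have
$$[E_i,F_j]=\delta_{ij}(v_i^{-1}-v_i)(K_i-K_i'),\qquad gx=v^{(|g|,\lambda)}xg$$
for $g\in\Gamma$ and $x$ of weight $\lambda$. Elements of $\Gamma$ are grouplike, and
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad\Delta F_i=1\otimes F_i+F_i\otimes K_i'.$$

Set $g\diamond x=v^{-(|g|,\lambda)/2}gx$ and extend linearly in $x$. For $x,y$ of weights $\lambda,\mu$,
$$(g\diamond x)(g'\diamond y)=v^{((|g|,\mu)-(|g'|,\lambda))/2}\;gg'\diamond xy. \tag{2.1}$$

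The involution $\omega$ exchanges $E_i\leftrightarrow F_i$ and $K_i\leftrightarrow K_i'$, and reverses the coproduct. The anti-involution $\sigma$ fixes $E_i,F_i$ and exchanges $K_i\leftrightarrow K_i'$.

Let $T_i$ be Lusztig's symmetry $T''_{i,1}$, normalized as in [C1]. It acts on $\Gamma$ through $s_i$, and
$$\omega T_i=T_i\omega,\qquad\sigma T_i\sigma=T_i^{-1},\qquad T_i(F_i)=K_i^{-1}\diamond E_i .$$
All these maps respect $\diamond$. If $w\alpha_i>0$ then $T_wE_i\in U^+$, and $T_wE_i=E_j$ if $w\alpha_i=\alpha_j$.

For $J\subset I$ of finite type, let $w_J$ be the longest element of $W_J$, and write $w_J\alpha_i=-\alpha_{\tau_Ji}$ for $i\in J$. It follows that
$$T_{w_J}(F_i)=K_{\tau_Ji}^{-1}\diamond E_{\tau_Ji},\qquad T_{w_J}(E_i)=K_{\tau_Ji}'^{-1}\diamond F_{\tau_Ji}\qquad(i\in J).\tag{2.2}$$

Give $E_i$ bidegree $(\alpha_i,0)$, give $F_i$ bidegree $(0,\alpha_i)$, and give $K_i,K_i'$ bidegree $(\alpha_i,\alpha_i)$. Write $\gamma(x)$ for the first component. Then $T_i$ acts on bidegrees by $s_i\times s_i$. The map to the Drinfeld–Jimbo quotient $U/(K_iK_i'-1)$ is injective in each bidegree, so homogeneous identities from [L1] lift to $U$.

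### 2.2. Nilradicals

Put $e_i=K_i^{-1}\diamond E_i$ and $t_i=K_i^{-1}K_i'$. The $e_i$ generate $N^+=\bigoplus_\mu K_\mu^{-1}U^+_\mu$, and $U=N^+\otimes\Bbbk\Gamma\otimes U^-$. A subscript $J$ on $U^\pm$, $N^+$ or $Q$ restricts the generators to $J$.

For $y\in U^-$ of weight $\lambda$, define $\partial_iy,\partial_i'y\in U^-$ by
$$e_iy-v^{-(\alpha_i,\lambda)}ye_i=v_iK_i^{-1}[E_i,y]=\partial_iy+t_i\,\partial'_iy. \tag{2.3}$$
Up to nonzero scalars on weight spaces, these are Lusztig's two families of skew derivations. In particular $\partial_l$ and $\partial_i'$ commute up to such scalars. By [L1, 38.1.6],
$$U^-\cap T_i(U^-)=\ker\partial_i'.\tag{2.4}$$

Let $R_J=\bigcap_{i\in J}\ker\partial'_i$. This subalgebra contains $F_j$ for $j\notin J$. It is the algebra of coinvariants for the projection onto the Borel subalgebra of $J$. Hence by [R],
$$\text{multiplication }U_J^-\otimes R_J\to U^-\text{ is bijective.}\tag{2.5}$$
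For $y\in R_J$ of weight $\lambda$, we also have
$$\partial_ly\in R_J\quad(l\in I),\qquad yF_i-v^{(\alpha_i,\lambda)}F_iy\in R_J\quad(i\in J).\tag{2.6}$$
The first follows from the commutation just noted. The second follows by taking commutators with $E_l$ for $l\in J$.

### 2.3. Satake diagrams

A Satake diagram [Ko] consists of a subset $X\subset I$ of finite type and a diagram involution $\tau$ preserving the form, such that $\tau|_X=\tau_X$ and $\alpha_i(\rho_X^\vee)\in\mathbb Z$ whenever $\tau i=i\notin X$. Put
$$I_\circ=I\setminus X,\qquad T_X=T_{w_X},\qquad\lambda^*=w_X\tau\lambda,\qquad\kappa_\lambda=K_{\lambda^*}K'_\lambda .$$
The map $*$ is an isometric involution of $Q$, equal to $-1$ on $Q_X$.

From now on $J$ is a $\tau$-stable set containing $X$. Define
$$\Gamma_J=\{K_\mu K'_\nu:\mu-\tau\nu\in Q_J\},\qquad U_J=U_J^+\,\Bbbk\Gamma_J\,U_J^-,\qquad \mathcal L=U_X.$$
Then $U_J$ is a Hopf subalgebra, and $\Gamma_X=\{\kappa_\lambda\}_{\lambda\in Q}\times\{K_\beta\}_{\beta\in Q_X}$. For $g\in\Gamma_X$ we have $|g|^*=-|g|$, so $|g|$ is orthogonal to all $*$-fixed weights.

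For $i\in I_\circ$ put
$$G_i=K_i'\diamond T_X(E_{\tau i})\in\kappa_{\alpha_i}N^+,\qquad B_i=F_i+G_i .$$
Let $U_J^\imath\subset U_J$ be generated by $\mathcal L$ and the $B_i$ with $i\in J\setminus X$. Put $U^\imath=U_I^\imath$.

The generators in [C1, WZ, Z] are multiples of $F_i+\varsigma_iG_i$ with $\varsigma_i=\varsigma_{\tau i}\neq0$. Multiplying $E_i,K_i,K_i'$ by $\varsigma_i^{-1/2}$ for $i\in I_\circ$ carries their algebra to ours. This automorphism commutes with $\sigma$ and is a right comodule map. It also absorbs their rescaling of $T_{r_i}$.

Let $h(\sum n_i\alpha_i)=\sum_{i\in I_\circ}n_i$. The *degree* of an element of weight $\lambda$ is $h(\lambda)$. Let $\widehat U$ be the algebra of series $\sum_{n\ge n_0}u_n$ with $u_n\in U$ of degree $n$. We use three known facts.

**(S1)** $\Delta(U_J^\imath)\subset U_J^\imath\otimes U_J$ [Ko, WZ].

**(S2)** There is a *quasi K-matrix* $\Upsilon_J=\sum_{\mu=\mu^*}\Upsilon_{J,\mu}$, with $\Upsilon_{J,\mu}\in U^+_J$ of weight $\mu$ and $\Upsilon_{J,0}=1$. It commutes with $\mathcal L$, and $B_i\Upsilon_J=\Upsilon_J\sigma(B_i)$ for $i\in J\setminus X$. See [AV1], [WZ, Theorem 3.6], and [Z, §2.4] for this formulation in Kac–Moody type.

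**(S3)** If $i\in I_\circ$ and $J_i=X\cup\{i,\tau i\}$ is of finite type, then $w_{J_i}$ commutes with $w_X$. The elements $r_i=w_{J_i}w_X$ are Coxeter generators of a group $W^\circ$. In a reduced product of the $r_i$, lengths in $W$ add [L2, Ch. 25], [RV, §4].

A $*$-fixed weight is determined by its class modulo $Q_X$. So $\Upsilon_J$ is a unit of $\widehat U$, equal to $1$ plus terms of positive degree. Moreover,
$$T_X(\Upsilon_{J,\mu})=\Upsilon_{J,\mu}.\tag{2.7}$$
Indeed, for $k\in X$, the map $T_k$ acts on integrable modules as conjugation by an operator built from $E_k,F_k,K_k$. So it fixes $\Upsilon_{J,\mu}$ in the Drinfeld–Jimbo quotient, and it preserves the bidegree $(\mu,0)$.

## 3. Partial Letzter maps

For homogeneous $x\in U^+$, $g\in\Gamma$ and $y\in U^-$, set
$$\psi_J(xgy)=\begin{cases}xgy&\text{if }\operatorname{wt}x\in Q_J\text{ and }g\in\Gamma_J,\\0&\text{otherwise.}\end{cases}$$
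The same formula holds for $x\in N^+$. This map preserves bidegrees and projects $U$ onto the subalgebra $\mathcal D_J=U_J^+\Bbbk\Gamma_JU^-$. Put
$$\psi=\psi_X,\qquad\mathcal A=\mathcal D_X,\qquad\mathcal A_J=\mathcal A\cap U_J .$$
Clearly $\psi\psi_J=\psi$.

Let $\Gamma^+=\{K_\mu K'_\nu:\nu-\tau\mu\in Q^++Q_X\}$. This monoid contains every $t_i$. By (2.3), $U^{\rm pol}=N^+\,\Bbbk\Gamma^+\,U^-$ is therefore a subalgebra, and it contains $U^\imath$.

**Lemma 3.1.**

1. *$\psi_J$ is a $U_J$-bimodule map and commutes with $T_i^{\pm1}$ for $i\in J$.*
2. *$\psi_J(bb')=\psi_J(\psi_J(b)b')$ for $b,b'\in U^{\rm pol}$.*
3. *$U^{\rm pol}\cap\sigma(U^{\rm pol})=\mathcal A$.*

*Proof.* (1) The kernel is $\sum_{j\notin J}U_JE_jU+\sum_{g\notin\Gamma_J}g\mathcal D_J$. It and $\mathcal D_J$ are $U_J$-bimodules. Both are stable under $T_i^{\pm1}$. Indeed, these maps preserve $U_J$ and $\Gamma_J$, and for $j\notin J$ they send $E_j$ into $U_J^+E_jU_J^+$ and $F_j$ into $U^-$.

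(2) The map $\psi_J$ preserves $U^{\rm pol}$. Its kernel there is spanned by the products $xgy$, with $x\in N^+$ and $g\in\Gamma^+$, for which $\operatorname{wt}x\notin Q_J$ or $g\notin\Gamma_J$. This span is a right ideal because $\Gamma^+\setminus\Gamma_J$ is an ideal of the monoid $\Gamma^+$.

(3) On $\Gamma^+$ we have $h(|g|)\le0$, with equality exactly on $\Gamma_X$. The algebra $U^{\rm pol}$ is the sum of the spaces $U_\nu^+gU^-$ with $g\in K_\nu^{-1}\Gamma^+$, and these satisfy $h(|g|)\le-h(\nu)$. Similarly $\sigma(U^{\rm pol})$ is the sum of those with $g\in K_\nu'^{-1}\sigma(\Gamma^+)$, and these satisfy $h(|g|)\ge h(\nu)$. A common summand therefore has $\nu\in Q_X$ and $g\in\Gamma_X$. ∎

The bijectivity below is the universal version of a theorem in [KY1]. We include a short proof because we need two refinements.

**Proposition 3.2.** *The lowest degree component of any nonzero $b\in U^\imath$ lies in $\mathcal A$. The map $\psi:U^\imath\to\mathcal A$ is bijective. Its inverse $\iota$ satisfies $\iota(F_i)=B_i$ for $i\in I_\circ$, and*
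$$\iota(\mathcal A_JF_j\mathcal A_J)\subset U_J^\imath B_jU_J^\imath\qquad(j\notin J).$$

*Proof.* By (S2), $\Upsilon_I^{-1}b\Upsilon_I\in\sigma(U^\imath)$. This element has the same lowest component as $b$. That component lies in $\mathcal A$ by Lemma 3.1(3), so $\psi(b)\ne0$.

Let $m$ be a word in elements of $\mathcal L$ and $n$ letters $F_i$ with $i\in I_\circ$. Replace each such $F_i$ by $B_i$ to obtain $\hat m$. Then $\psi(\hat m)-m\in\mathcal A$ has only components of degree greater than $-n$. Surjectivity follows by induction on $n$.

Suppose that $m$ has one letter $F_j$ and all its other letters lie in $\mathcal A_J$. Since $\psi_J(B_j)=F_j$,
$$\psi(\hat m)=\psi\psi_J(\hat m)\in\psi(U_JF_jU_J)\subset\mathcal A_JF_j\mathcal A_J .$$
So the same induction runs inside $\mathcal A_JF_j\mathcal A_J$, which proves the last claim. ∎

**Proposition 3.3.** *For $x\in\mathcal LR_J$ we have $\psi_J(\iota x)=x$.*

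*Proof.* Put $\mathcal E=U_J^\imath R_J\subset\mathcal D_J$. By (2.3) and (2.6), $R_J$ is stable under the action $y\triangleleft u=S(u_1)yu_2$ of $U_J$. Since $yb=b_1(y\triangleleft b_2)$, (S1) shows that $\mathcal E$ is an algebra.

For $b\in U_J^\imath$, homogeneous $y\in R_J$ and $j\notin J$, equations (2.3) and (2.6) give
$$\psi_J(bye_j)\in\Bbbk\, b\,\partial_jy\subset\mathcal E.$$
By Lemma 3.1(2) and induction on length, $\psi_J$ sends every word in $U_J^\imath$ and the $F_j,e_j$ ($j\notin J$) into $\mathcal E$. Hence $\psi_J(U^\imath)\subset\mathcal E$.

Write a nonzero element of $\mathcal E$ as $\sum b_sy_s$, with $0\ne b_s\in U^\imath_J$ and with $y_s\in R_J$ homogeneous and linearly independent. By (2.5), multiplication $U_J\otimes R_J\to U$ is injective. So the lowest component of this element is a sum of terms $b_s^{\rm low}y_s$, where $b_s^{\rm low}$ is the lowest component of $b_s$. It lies in $\mathcal A$ by Proposition 3.2. Thus $\psi$ is injective on $\mathcal E$.

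Finally, $x$ and $\psi_J(\iota x)$ both lie in $\mathcal E$, and $\psi$ sends both to $x$. ∎

## 4. Proof of Theorem 1

### 4.1. The Hopf algebra

The Borel subalgebra $\mathbf B=U^+\Bbbk[K_\mu]$ has a symmetric, $\tau$-invariant Hopf pairing $\varphi$. It is nondegenerate on $U^+$ and satisfies
$$\varphi(E_i,E_j)=\delta_{ij}(v_i-v_i^{-1}),\qquad\varphi(xK_\lambda,yK_\mu)=v^{(\lambda,\mu)}\varphi(x,y)\quad(x,y\in U^+).$$
The Drinfeld double relation [C1, (D4)] reads
$$\varphi(x_1,y_2)\,\omega(y_1)x_2=\varphi(x_2,y_1)\,x_1\omega(y_2)\qquad(x,y\in\mathbf B).\tag{4.1}$$

Let $P$ be the Hopf subalgebra of the Drinfeld–Jimbo quotient generated by $\mathbf B$ and the $F_k$ with $k\in X$. Let $\mathcal C$ be the category of finite-dimensional $Q$-graded $P$-modules $V$ in which $K_\mu$ acts on $V_\lambda$ by $v^{(\mu,\lambda)}$. Write $1_\lambda$ for the weight projections.

Let $H$ be the Hopf algebra of matrix coefficients $c_{f,u}:p1_\lambda\mapsto f(p1_\lambda u)$ of $\mathcal C$. Its product comes from tensor products. Its coproduct is $\Delta c_{f,u}=\sum_s c_{f,u_s}\otimes c_{f^s,u}$ for dual bases $u_s,f^s$. Elements of $H$ can be evaluated on any natural family of operators on the objects of $\mathcal C$.

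Restriction to $\mathbf B$ gives a Hopf algebra map $\pi:H\to\mathbf B$. For $u\in V_\lambda$ and $f\in(V_\mu)^*$, it is given by
$$\pi(c_{f,u})=yK_\lambda,\quad\text{where }y\in U^+_{\mu-\lambda}\text{ and }\varphi(y,x)=f(xu)\text{ for all }x\in U^+ .$$
If $X=\emptyset$, then $\pi$ is an isomorphism. Put
$$a^+=\tau\pi(a),\qquad a^-=\omega\pi(a),\qquad\langle a,b\rangle=\varphi(\tau\pi a,\pi b)=b(a^+).$$
This symmetric Hopf pairing defines $H^\imath$.

The formula $\Psi(a)=a_2\otimes a_3^+a_1^-$ defines a right $U$-coaction on $H$; it corresponds to the coaction in [C1, Theorem A]. It is multiplicative for $*$, since by (4.1)
$$\begin{aligned}\Psi(a)\Psi(b)&=\langle a_2,b_3\rangle\, a_3b_2\otimes a_4^+a_1^-b_4^+b_1^-\\&=\langle a_1,b_4\rangle\, a_3b_2\otimes a_4^+b_3^+a_2^-b_1^-=\Psi(a*b).\end{aligned}$$
If $u_s$ has weight $\nu_s$, then
$$\Psi(c_{f,u})=\sum_{s,t}c_{f^s,u_t}\otimes c^+_{f^t,u}c^-_{f,u_s},\qquad c^+_{f^t,u}c^-_{f,u_s}\in N^+K_{\tau\nu_t}K'_{\nu_s}U^- .\tag{4.2}$$

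Any character of $H^\imath$ thus gives a homomorphism to $U$, as for reflection equation algebras [KS, AV2]. We construct a character only on the Levi part, and then work in the Heisenberg quotient of [KY2].

### 4.2. A character of the Levi part

Let $\mathcal C_0\subset\mathcal C$ consist of the modules killed by all $E_i$ with $i\in I_\circ$. This category is semisimple. Its simple objects $V(\lambda)$ have $X$-dominant highest weights $\lambda\in Q$. Its matrix coefficients form a Hopf subalgebra $H_0$. This subalgebra contains every $c_{f^s,u_t}$ with $\nu_s-\nu_t\in Q_X$, because such a coefficient is unchanged when the $E_i$, $i\in I_\circ$, are made to act by zero.

Let $\mathsf T$ be Lusztig's operator $T''_{w_X,1}$ on modules, so that $\mathsf Tp=T_X(p)\mathsf T$. Fix a character $\eta$ of $Q$ with $\eta(\alpha_k)=v_k^2$ for $k\in X$. Its other values will be chosen in Lemma 4.3. Let $D$ act in weight $\lambda$ by $D(\lambda)=\eta(\lambda)v^{-(\lambda,\lambda^*)/2}$. Put
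$$C=D\mathsf T,\qquad\chi_0(c_{f,u})=f(Cu).$$
For $k\in X$ we have $D(\lambda+\alpha_k)/D(\lambda)=v_k^3v^{(\lambda,\alpha_k)}$. So (2.2) gives
$$CF_k=v_k^2E_{\tau k}C,\qquad CE_k\in\Bbbk^\times F_{\tau k}C .\tag{4.3}$$

The next lemma is a form of the Kirillov–Reshetikhin and Levendorskii–Soibelman coproduct formula; compare [KT].

**Lemma 4.1.** *For $a,b\in H_0$ we have $\chi_0(a*b)=\chi_0(a)\chi_0(b)$.*

*Proof.* Let $V,V'\in\mathcal C_0$. Define an operator $\mathsf R$ on $V\otimes V'$ by
$$\mathsf R(u\otimes u')=\sum_su_s\otimes S^{-1}(c^+_{f^s,u})u'.$$
We claim that $\mathsf R$ equals $\mathsf R'=(1\otimes C^{-1})\,C_{V\otimes V'}\,(C^{-1}\otimes1)$.

For $k\in X$, relation (4.1) with $x=a^+$ and $y=E_k$ gives, in $P$,
$$F_ka^++a_1(E_{\tau k})K_k^{-1}a_2^+=a_2(E_{\tau k})a_1^++a_2(K_{\tau k})a_1^+F_k .$$
Apply $S^{-1}$, using $S^{-1}F_k=-K_kF_k$, and multiply on the right by $K_k^{-1}$. Since $\mathsf R$ commutes with $K_{\tau k}\otimes K_k^{-1}$, the result is
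$$(v_k^2E_{\tau k}\otimes1+K_{\tau k}\otimes F_k)\,\mathsf R=\mathsf R\,(1\otimes F_k+v_k^2E_{\tau k}\otimes K_k^{-1}).$$
The operator $\mathsf R'$ satisfies the same equation, by (4.3) on $V$, $V'$ and $V\otimes V'$. For a weight vector $u'$, this equation determines the operator on $V\otimes F_ku'$ from its values on $V\otimes u'$. It therefore suffices to compare the two operators on $u\otimes u'$, with $u\in V_\lambda$ and $u'\in V'_\mu$ a highest weight vector.

There $\mathsf R$ acts by $v^{-(\tau\lambda,\mu)}$. By [L1, 5.3.4], $T''_{k,1}$ acts factorwise on a tensor whose second factor is killed by $E_k$. Applying this along a reduced word for $w_X$ shows that $\mathsf T$ acts factorwise on $V\otimes u'$. Hence $\mathsf R'$ acts on $u\otimes u'$ by
$$\frac{D(\lambda+w_X\mu)}{D(\lambda)D(w_X\mu)}=v^{-(\lambda,\tau\mu)}.$$
This proves the claim.

In terms of matrix coefficients, the claim says that $\chi_0(ab)=\langle a_1,S^{-1}b_2\rangle\chi_0(a_2)\chi_0(b_1)$. Therefore
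$$\chi_0(a*b)=\langle a_1,b_3S^{-1}(b_2)\rangle\,\chi_0(a_2)\chi_0(b_1)=\chi_0(a)\chi_0(b).\qquad∎$$

### 4.3. The isomorphism

Let $\mathcal I=\sum_{g\in\Gamma^+\setminus\Gamma_X}gU^{\rm pol}$. It is a two-sided ideal of $U^{\rm pol}$ and is killed by $\psi$. By Proposition 3.2, $U^\imath$ embeds in $U^{\rm pol}/\mathcal I$.

Set $\xi_0=(\chi_0\otimes1)\Psi$, so that
$$\xi_0(c_{f,u})=\sum_{\nu_s=w_X\nu_t}f^s(Cu_t)\,c^+_{f^t,u}c^-_{f,u_s}\;\in\;\sum_\nu N^+\kappa_\nu U^- .\tag{4.4}$$

A nonzero term in (4.2) has $\nu_s-\nu_t\in Q^++Q_X$. So its second factor lies in $U^{\rm pol}$, and it lies in $\mathcal I$ unless $\nu_s-\nu_t\in Q_X$. Thus $\Psi$ induces a homomorphism $H^\imath\to H_0^\imath\otimes (U^{\rm pol}/\mathcal I)$. By Lemma 4.1, $\xi_0$ induces an algebra homomorphism
$$\bar\xi:H^\imath\to U^{\rm pol}/\mathcal I .$$

For $u\in V_\lambda$ and $f\in(V_\mu)^*$, the terms of (4.4) have weights $\nu_s+\nu_s^*-\mu-\tau\lambda$. Hence
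$$g\,\xi_0(c_{f,u})\,g^{-1}=v^{-(|g|,\mu+\tau\lambda)}\xi_0(c_{f,u})\qquad(g\in\Gamma_X).\tag{4.5}$$

**Lemma 4.2.** *The map $\psi\xi_0$ is injective.*

*Proof.* By taking direct sums, write an element of the kernel as $c_{f,u}$, with $f,u$ not necessarily homogeneous. Take the $\kappa_\nu$-component of $\psi\xi_0(c_{f,u})$ in (4.4), viewed in $U\cong\mathbf B\otimes\omega\mathbf B$. Apply to it the functional $\varphi(\cdot,\tau y)\otimes\varphi(\omega(\cdot),x)$, with $y\in U_X^+$ and $x\in U^+$. This gives $f(x1_\nu Cyu)=0$.

By (4.3), $CU_X^+=U_X^-C$. So $f$ kills $\sum_\nu U^+1_\nu U_X^-Cu$, which is the graded submodule generated by $Cu$. That submodule is stable under $C^{-1}$, so it contains $u$. Hence $c_{f,u}=0$. ∎

**Lemma 4.3.** *For a suitable $\eta$, the image of $\xi_0$ contains:*

* *$\kappa_\nu$ for every $X$-antidominant $\nu\in Q$;*
* *$F_k\kappa_\nu$ and $e_k\kappa_\nu$ for $k\in X$ and strictly $X$-antidominant $\nu$;*
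* *$B_i$ for every $i\in I_\circ$.*

*Proof.* Let $u$ be a highest weight vector of $V(w_X\nu)$. In each of the following cases (4.4) has exactly one nonzero term.

* For $0\neq f\in(V_\nu)^*$, the element $\xi_0(c_{f,u})$ is a multiple of $\kappa_\nu$.
* For the same $f$ and strictly antidominant $\nu$, the element $\xi_0(c_{f,F_{\tau k}u})$ is a multiple of $e_k\kappa_\nu$.
* For $0\ne f\in(V_{\nu+\alpha_k})^*$, the element $\xi_0(c_{f,u})$ is a multiple of $F_k\kappa_\nu$.

For the last claim, induce the trivial module of the Levi subalgebra to $P$. The result is $U^+/\sum_{k\in X}U^+E_k$, with generator $u_0$. Let $M$ be its quotient by the part of degree at least $2$. By the Serre relations, $U_X^+E_iu_0$ is the finite-dimensional simple Levi module of lowest weight $\alpha_i$, for each $i\in I_\circ$. So $M\in\mathcal C$ and $\dim M_{w_X\alpha_i}=1$.

Choose $f\in(M_{\alpha_i})^*$ with $\pi(c_{f,u_0})=E_i$. Then (4.4) has two terms:
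$$\xi_0(c_{f,u_0})=F_i+\eta(\alpha_i)\,\tau(y)K_i'.$$
Here $y\in U^+_{w_X\alpha_i}$ is nonzero, independent of $\eta$, and $\varphi$-orthogonal to $\sum_{k\in X}U^+E_k$.

The orthogonal complement of $\sum_{k\in X}U^+E_k$ is $\omega(R_X)$ by [L1, 1.2.13]. In weight $w_X\alpha_i$ it is dual to $M_{w_X\alpha_i}$, hence one-dimensional. It contains $T_XE_i$ by (2.4). So $y$ is a nonzero multiple of $T_XE_i$, and we can choose $\eta(\alpha_i)$ to make $\xi_0(c_{f,u_0})=B_i$. ∎

*Proof of Theorem 1.* Let $U^\imath_{\rm ev}$ be generated by the $B_i$, the $\kappa_\lambda$, and the $e_k,F_k$ with $k\in X$. Put $\mathcal A_{\rm ev}=\sum_\lambda N_X^+\kappa_\lambda U^-$.

Grade $U$ by $\gamma$ modulo $*$-fixed weights. Both of these algebras lie in the identity component, while the $K_\beta$ with $\beta\in Q_X$ lie in distinct components and normalize them. Hence
$$U^\imath=\bigoplus_{\beta\in Q_X}U^\imath_{\rm ev}K_\beta,\qquad\mathcal A=\bigoplus_{\beta\in Q_X}\mathcal A_{\rm ev}K_\beta,\qquad\psi(U^\imath_{\rm ev})=\mathcal A_{\rm ev}.\tag{4.6}$$

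In $U^{\rm pol}/\mathcal I$, let $\widehat H=\bigcup_\nu\kappa_\nu^{-1}\bar\xi(H)$, where $\nu$ runs over the $X$-antidominant weights. These weights generate $Q$ as a group. By (4.5) and Lemma 4.3, $\widehat H$ is a subalgebra containing $U^\imath_{\rm ev}$.

By Lemma 4.2 and (4.4), $\psi$ maps $\widehat H$ injectively into $\mathcal A_{\rm ev}$. It already maps $U^\imath_{\rm ev}$ onto $\mathcal A_{\rm ev}$. Therefore
$$\widehat H=U^\imath_{\rm ev}.$$

Thus $\bar\xi$ lifts to an algebra embedding $\xi=\iota\psi\xi_0:H^\imath\to U^\imath$. Let $\Sigma$ consist of the elements $\xi^{-1}(\kappa_\nu)$ for $X$-antidominant $\nu$. By (4.5) it is an Ore set, and we have shown that $H^\imath[\Sigma^{-1}]\cong U^\imath_{\rm ev}$. Now (4.6) gives part 2, with $Q_X$ acting as in (4.5).

It remains to check the coaction. We have $\Delta\xi_0=(\xi_0\otimes1)\Psi$ and $(\xi-\xi_0)(H)\subset\mathcal I$. On generators one sees that $\Delta U^{\rm pol}\subset U^{\rm pol}\otimes U$, so $\Delta\mathcal I\subset\mathcal I\otimes U$. With (S1), it follows that $\Delta\xi-(\xi\otimes1)\Psi$ takes values in $(U^\imath\cap\mathcal I)\otimes U=0$. Applying $\varepsilon\otimes1$ gives the formula in part 1, with $\chi=\varepsilon\xi$. ∎

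If $X=\emptyset$, then $\psi\xi_0(y)=\omega(y)$ for $y\in U^+\subset H$, so $\xi(y)=\iota(\omega y)$. Thus our $\iota$ extends the map of that name in [C1].

## 5. Proof of Theorem 2

In §§5.1–5.3, fix $J=J_i$ of finite type and put $r=r_i$. Then
$$T_{w_J}=T_rT_X=T_XT_r,\qquad\tau T_r=T_r\tau,\qquad\sigma T_r\sigma=T_r^{-1}.$$
Since $r$ permutes the simple roots of $X$ and commutes with $\tau$, we have $T_r\mathcal L=\mathcal L$.

### 5.1. Lusztig's symmetry and the nilradical

**Lemma 5.1.**

1. *For $j\notin J$ we have $T_rF_j\in R_J$ and $T_rF_j\in U_J^\imath F_jU_J^\imath$.*
2. *$\mathcal A\cap T_r\mathcal A\subset\mathcal LR_J$.*

*Proof.* (1) We have $T_rF_j\in U^-$. Let $l\in J$. If $\ell(s_lr)<\ell(r)$, then $T_l^{-1}T_rF_j\in U^-$, so $\partial_l'T_rF_j=0$ by (2.4). Otherwise $T_r^{-1}E_l\in U_J^+$ commutes with $F_j$, so $E_l$ commutes with $T_rF_j$. Thus $T_rF_j\in R_J$.

By its weight, $T_rF_j\in U_J^-F_jU_J^-$. Propositions 3.2 and 3.3 now give
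$$T_rF_j=\psi_J\iota(T_rF_j)\in\psi_J(U^\imath_JB_jU^\imath_J)=U_J^\imath F_jU_J^\imath .$$

(2) Let $\mathcal N=N_J^+\Bbbk\Gamma_XU_X^-$. By (2.3) and (2.6), $\mathcal NR_J$ is an algebra. It contains $\mathcal L$ and the $T_rF_j$ for $j\notin J$. For $l\in J\setminus X$ it contains $T_rF_l=T_X^{-1}(e_{\tau_Jl})\in N_J^+$. Hence $T_r\mathcal A\subset\mathcal NR_J$.

By (2.5), $\mathcal A=\mathcal A_JR_J$ and multiplication $U_J\otimes R_J\to U$ is injective. So
$$\mathcal A\cap T_r\mathcal A\subset(\mathcal A_J\cap\mathcal N)R_J=\mathcal LR_J.\qquad∎$$

### 5.2. Exchanging the two halves of $B_j$

We use a version of the quantum involution of Letzter and Kolb; compare [Ko, AV1]. Let $U'$ be the subalgebra spanned by the bihomogeneous $x$ for which $\beta(x)=\frac12(\gamma(x)-\gamma(x)^*)$ lies in $Q$. For such $x$ of weight $\lambda$, put
$$\theta(x)=\bigl(K_{\beta(x)}K'_{\beta(x)}K'_{-\lambda}\bigr)\diamond T_X\omega\tau(x).$$
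The element $K_\beta K_\beta'$ is central, $T_X\omega\tau(x)$ has weight $-\lambda^*$, and $(\lambda,\mu^*)=(\mu,\lambda^*)$. So (2.1) shows that $\theta:U'\to U$ is an algebra homomorphism.

We have $\beta=\alpha_k$ on $E_k$ and $K_k$ for $k\in X$. We have $\beta=0$ on $U^-$, on $\kappa_\lambda$, and on $\sigma G_j=K_j\diamond T_X^{-1}E_{\tau j}$. Substituting and using (2.2) gives
$$\theta|_{\mathcal L}=\mathrm{id},\qquad\theta(F_j)=G_j,\qquad\theta(\sigma G_j)=F_j\qquad(j\in I_\circ).$$
In particular $\theta(\sigma B_j)=B_j$. Comparing with (S2), we obtain
$$\Upsilon_J\,a\,\Upsilon_J^{-1}=\theta(a)\in U_J^\imath\qquad(a\in\sigma U_J^\imath).\tag{5.1}$$

Let $T=T_k^{\pm1}$ with $k\in X$ and $j\in I_\circ$, or let $T=T_r^{-1}$ with $j\notin J$. In both cases $T$ commutes with $T_X\omega\tau$, and $TF_j\in U^-$. Therefore
$$\theta(TF_j)=T(K_j')\diamond TT_X(E_{\tau j})=T(G_j).\tag{5.2}$$

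For $k\in X$ we have $T_k^{\pm1}F_j\in\mathcal LF_j\mathcal L$, so (5.2) gives $T_k^{\pm1}B_j\in\mathcal LB_j\mathcal L$. Hence $T_X$ restricts to an automorphism of $U_J^\imath$.

### 5.3. Construction of $\mathbf T_i$

Following [WZ], consider the injective homomorphism
$$\Phi:U\to\widehat U,\qquad\Phi(b)=\Upsilon_JT_r^{-1}(b)\Upsilon_J^{-1}.$$
Part 1 of Theorem 2 amounts to $\Phi(U^\imath)=U^\imath$. Steps 1 and 2 below follow [WZ]. Step 3 replaces their rank two computations.

**Step 1: $\Phi(U_J^\imath)=U_J^\imath$.** On $\mathcal L$ we have $\Phi=T_r^{-1}$. Let $l\in J\setminus X$ and $n=\tau\tau_Jl$. From (2.2), conjugated by $\sigma$,
$$T_X^{-1}T_{w_J}^{-1}(F_l)=\kappa_{-\alpha_n^*}\diamond\sigma G_n,\qquad T_X^{-1}T_{w_J}^{-1}(G_l)=\kappa_{-\alpha_n^*}\diamond F_n .$$
Since $\alpha_n+\alpha_n^*$ is $*$-fixed, $\diamond$ contributes the same scalar in both formulas. Now use $T_r^{-1}=T_X^2\,T_X^{-1}T_{w_J}^{-1}$, (2.7) and (S2) to get
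$$\Phi(B_l)=T_X^2(\kappa_{-\alpha_n^*}\diamond B_n).\tag{5.3}$$
So $\Phi(U_J^\imath)=T_X^2(U_J^\imath)=U_J^\imath$.

**Step 2: for $j\notin J$, both $F_j$ and $T_r^{-1}G_j$ commute with $\Upsilon_J$.** For $F_j$ this is clear. For the second element, apply $T_X^{-1}T_r=T_{w_J}T_X^{-2}$. It sends $T_r^{-1}G_j$ to $K'_{w_X\alpha_j}\diamond E_{\tau j}$. By (2.7) and (2.2), it sends $\Upsilon_{J,\mu}$ to $K'_{-\nu}\diamond y$, where $\nu=-w_J\mu$ is $*$-fixed and $y\in U_J^-$ has weight $-\nu$.

The elements $E_{\tau j}$ and $y$ commute. The exponent in (2.1) is half of $(w_X\alpha_j,\nu)-(\nu,\alpha_{\tau j})$, which vanishes because $\nu=\nu^*$. So the two images commute.

**Step 3: $\Phi(B_j)\in U^\imath$ for $j\notin J$.** Applying $\sigma$ to Lemma 5.1(1), write
$$T_r^{-1}F_j=\sum_sa_sF_ja_s',\qquad a_s,a_s'\in\sigma U_J^\imath .$$
By (5.1) and Step 2,
$$\Phi(F_j)=\sum_s\theta(a_s)F_j\theta(a_s').$$
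By Step 2 and (5.2),
$$\Phi(G_j)=T_r^{-1}G_j=\theta(T_r^{-1}F_j)=\sum_s\theta(a_s)G_j\theta(a_s').$$
Adding gives $\Phi(B_j)=\sum_s\theta(a_s)B_j\theta(a_s')\in U^\imath$. Thus $\Phi(U^\imath)\subset U^\imath$.

**Step 4: we have**
$$\Phi(\iota x)=\iota(T_r^{-1}x)\qquad(x\in\mathcal A\cap T_r\mathcal A).\tag{5.4}$$
Put $x'=T_r^{-1}x$. Since $\sigma\mathcal A=\mathcal A$, the element $\sigma x'=T_r\sigma x$ also lies in $\mathcal A\cap T_r\mathcal A$. By Lemma 5.1(2), $x\in\mathcal LR_J$ and $x'\in\sigma(R_J)\mathcal L$.

Extend $\psi_J$ and $\psi$ degreewise to $\widehat U$. Lemma 3.1(1) and Proposition 3.3 give
$$\psi_J\Phi(\iota x)=\Upsilon_J\,T_r^{-1}(\psi_J\iota x)\,\Upsilon_J^{-1}=\Upsilon_Jx'\Upsilon_J^{-1}.$$
It remains to show that $\psi(\Upsilon_Jx'\Upsilon_J^{-1})=x'$. Since $\psi$ is right $\mathcal L$-linear and $\Upsilon_J$ commutes with $\mathcal L$, we may assume that $x'\in\sigma R_J$.

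For $l\in J$, equations (2.3) and (2.6) give $[E_l,\sigma R_J]\subset K_l'\,\sigma R_J$. Hence
$$x'\,U^+_\mu\subset\sum_\nu U^+_\nu K'_{\mu-\nu}\,\sigma R_J\qquad(\mu\in Q_J).$$
If $\mu\notin Q_X$, then $\psi$ kills the right side, and it also kills $U^+_\mu U$. So only the constant terms of $\Upsilon_J^{\pm1}$ contribute. This proves (5.4).

Taking $x=T_rF_j$ in (5.4) shows that $B_j\in\Phi(U^\imath)$ for $j\notin J$. Together with Step 1, this shows that $\Phi$ restricts to an automorphism of $U^\imath$. Let $\mathbf T_i$ be its inverse. Part 1 is proved.

### 5.4. Reduced products

The following lemma is known [Ki]. We include a proof.

**Lemma 5.2.** *If $w=w'w''$ with lengths adding, and $y\in U^-\cap T_wU^-$, then $T_{w'}^{-1}y\in U^-$.*

*Proof.* By (2.5) and (2.6), $U^-=\Bbbk[F_l]\,\sigma(R_{\{l\}})$ for every $l\in I$. So (2.4) gives $T_lU^-\subset\Bbbk[e_l]U^-$. Since $T_pe_l\in N^+$ whenever $p\alpha_l>0$, induction on length gives $T_wU^-\subset N^+U^-$ for all $w\in W$.

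By induction it suffices to treat $w'=s_l$ and homogeneous $y$. Then $T_w^{-1}e_l=T_{w''}^{-1}F_l\in U^-$. So (2.3) shows that
$$\partial_ly+t_l\partial_l'y\in T_wU^-\subset N^+U^- .$$
The triangular decomposition forces $\partial_l'y=0$, and (2.4) applies. ∎

Let $w=r_{i_1}\cdots r_{i_n}$ be reduced in $W^\circ$, and let $x\in U^-\cap T_w^{-1}U^-$. By (S3) and Lemma 5.2, every $T_{r_{i_s}}\cdots T_{r_{i_n}}x$ lies in $U^-$. Repeated use of (5.4) gives
$$\mathbf T_{i_1}\cdots\mathbf T_{i_n}(\iota x)=\iota(T_wx).\tag{5.5}$$
This is part 3, once part 2 is known.

### 5.5. The braid relations

Let $r_i\neq r_j$, and suppose $r_ir_j$ has finite order $m$. Let $w$ be their alternating product of length $m$, and put $J=J_i\cup J_j$. We compare the two alternating products of $\mathbf T_i,\mathbf T_j$ of length $m$.

Both restrict to $T_w$ on $\mathcal L$. For $l\notin J$, both send $B_l$ to $\iota(T_wF_l)$, by (5.5). By symmetry in $i$ and $j$, it remains to compare them on $U^\imath_{J_i}$.

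Write the two words for $w$ as $p\,r_i$ and $r_{i'}\,p$, where $i'\in\{i,j\}$ and $p$ is alternating of length $m-1$. Let $\mathbf T_p$ be the corresponding product.

The element $w$ permutes the simple roots of $X$. By (S3), it sends each $\alpha_l$ with $l\in J\setminus X$ to a negative root, which lies outside $Q_X$. So $w_Xw$ makes every simple root of $J$ negative. Thus $J$ is of finite type, $w=w_Jw_X$, and $p=w_Jw_{J_i}$.

It follows that $p\alpha_l=\alpha_{\phi l}$ for $l\in J_i$, where $\phi=\tau_J\tau_{J_i}$. The element $p$ commutes with $\tau$ and $w_X$, and conjugates $r_i$ to $r_{i'}$. So $\phi$ is a bijection $J_i\to J_{i'}$ that preserves $X$, commutes with $\tau$, and intertwines $\tau_{J_i}$ with $\tau_{J_{i'}}$.

Since $T_p$ commutes with $T_X$, equation (5.5) gives
$$\mathbf T_p(B_l)=B_{\phi l}=T_p(B_l)\qquad(l\in J_i\setminus X).$$
Hence $\mathbf T_p=T_p$ on $U^\imath_{J_i}$. Applying $T_p$ to (5.3) now gives
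$$\mathbf T_p\mathbf T_i^{-1}(B_l)=\mathbf T_{i'}^{-1}\mathbf T_p(B_l).$$
The same identity holds on $\mathcal L$, hence on all of $U^\imath_{J_i}$. By Step 1, $\mathbf T_i$ preserves this algebra. Therefore $\mathbf T_{i'}\mathbf T_p=\mathbf T_p\mathbf T_i$ on it. This completes the proof of Theorem 2. ∎
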